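# Existence and non-existence of stationary equilibria in karma economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A karma mechanism allocates a resource repeatedly through auctions in a token of fixed supply. Elokda et al. state that a stationary Nash equilibrium exists at every level of average karma whenever the dynamics are continuous and preserve karma. We show that these conditions do not suffice. For the second-price auction paid to the peer, no equilibrium has positive karma, whatever the discount factors. We then prove existence, with uncapped balances and heterogeneous agents, for every payment rule that makes large bids expensive, provided one type of agent values the future. Under an unbounded karma tax, existence holds for every payment rule. For first-price auctions with a monotone fee and tax, our conditions are necessary and sufficient. For the four basic auctions (first or second price, paid to the peer or to society) we settle existence for all discount factors in $[0,1]$.

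## 1 Introduction

Road space, charging capacity and bandwidth are contested again and again by the same users, and selling them for money is often unacceptable. The karma mechanisms of [1, 2] use instead a token that cannot be bought. Users bid tokens for the resource, and the winners' payments return to the population. The designer chooses the average karma $\bar k$ once, and the mechanism preserves it.

The behavior of such an economy is predicted by its *stationary Nash equilibrium* (SNE). The main theorem of Elokda et al. [1, Theorem 1] asserts that an SNE with average karma $\bar k$ exists for every $\bar k\in\mathbb N$, provided the transitions are continuous and preserve karma. Prescribing the average is the substance of this claim, since an economy without karma is trivially in equilibrium.

The claim is false as stated. Its proof uses the compactness of the set of distributions with mean $\bar k$ [1, Corollary 1]. That set is not closed, because

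$$(1-\bar k/n)\,\delta_0+(\bar k/n)\,\delta_n\;\to\;\delta_0\quad\text{in }\ell^1 .$$

Karma can thus *escape* to a vanishing fraction of very rich agents. We give two families of counterexamples, one of which includes a mechanism studied in [1].

Our main result, Theorem 1, gives conditions under which karma does not escape and an SNE exists at every real $\bar k>0$. It allows randomized payment rules, any division of the payment between peer and society, taxes, and any finite number of types. Theorem 2 shows that the conditions are exact for first-price auctions and establishes the following table.

| | paid to society | paid to the peer |
|---|---|---|
| **first price** | always exists | exists, unless all types are myopic and all urgency costs are positive |
| **second price** | always exists | never exists |

*Table 1. Existence of an SNE with a given average karma $\bar k>0$, without tax, for arbitrary discount factors in $[0,1]$.*

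The proof of Theorem 1 combines accounting with incentives. A second-moment inequality shows that escaping karma must either be hoarded or be handed over to a peer almost in full. A future-aware agent does neither, because it has to compete with other agents who behave as it does.

### 1.1 Related works

#### 1.1.1 Karma economies

Karma games were introduced in [2], and our model is that of [1]. Continuity does guarantee an SNE when the state space is finite [3, Proposition 1], and the recent work [5] applies this after capping karma balances. The existence result of [4] rests on the same two conditions as [1]. It concerns a different auction, about which we make no claim. We know of no earlier valid existence proof for the uncapped mechanisms of [1]. That paper does observe informally that myopic agents paying their bids to peers concentrate all karma in one hand. Proposition 2 makes this precise.

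#### 1.1.2 Stationary equilibria with unbounded states

Adlakha, Johari and Weintraub [6] prove existence on unbounded state spaces under conditions that include bounded increments and a downward drift at large states. Karma increments are unbounded, and their drift is determined in equilibrium. Monetary steady states have been constructed for a centralized market [7] and for random matching with bounded holdings [8]. Randomly restarting agents is a standard device in mean field games, see for example [9]. We use it as a perturbation and then remove it.

#### 1.1.3 Wealth exchange models

Condensation of wealth [10] and moment calculations for conservative pairwise exchanges [11] are well studied when the stakes are exogenous. Lemma 2 is a calculation of this kind, and Lemma 7 is a Foster–Lyapunov argument [12]. The new ingredient is the use of optimality in Lemmas 5 and 6 and in the proof of Theorem 1.

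### 1.2 Organization of the paper

Section 2 describes the mechanisms. Section 3 defines the game and gives the counterexamples. Section 4 proves the existence theorem, and Section 5 classifies the first-price and second-price rules. Appendix A treats agents who do not discount.

### 1.3 Notation

We write $\mathbb N=\{0,1,\dots\}$, $a_+=\max\{a,0\}$ and $\mathbb E[Y;A]=\mathbb E[Y\mathbf 1_A]$. The point mass at $j$ is $\delta_j$. For $a\ge0$, $\langle a\rangle$ is the random element of $\{\lfloor a\rfloor,\lceil a\rceil\}$ with mean $a$. Its law is continuous in $a$, and $\mathbb E\langle a\rangle^2\le a^2+\frac14$.

## 2 Karma mechanisms

In each round, a continuum of agents is matched in random pairs. Each agent bids an integer between zero and its karma. The higher bid wins the resource, with ties decided by a fair coin, and the other agent yields. Three rules then apply in order.

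> **Payment rule.** For each winning bid $b$ and losing bid $b'\le b$, the rule gives a distribution of integers $0\le Q\le P\le b$. The winner pays $P$, the yielding agent receives $Q$, and the *fee* $P-Q$ goes to the surplus.
>
> **Tax rule.** An agent who holds $Z$ after the payment adds $H=\langle h[Z]\rangle$ to the surplus. Here $h$ is non-decreasing and $0\le h[z]\le z$. The case $h=0$ is allowed.
>
> **Redistribution rule.** If the surplus per agent is $s$, every agent receives $R=\langle s\rangle$.

The four basic payment rules are listed below. The first two are those of [1].

- Pay bid to peer (PBP): $P=Q=b$.
- Pay bid to society (PBS): $P=b$, $Q=0$.
- Second price to peer (SPP): $P=Q=b'$.
- Second price to society (SPS): $P=b'$, $Q=0$.

**Definition 1 (Escalation).** The payment *escalates* if, for every $b'\in\mathbb N$,

$$\inf_{j\in\mathbb N}\ \liminf_{b\to\infty}\ \Pr[P\ge j\mid b,b']>0 .$$

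The fee *escalates* if the same holds with $P-Q$ in place of $P$.

The payment escalates if it tends to infinity with the winning bid, however slowly. Examples are PBP, PBS and $P=\lceil\theta b+(1-\theta)b'\rceil$ with $0<\theta\le1$. It also escalates if the winner is charged its own bid with any fixed positive probability.

## 3 The game-theoretic model

### 3.1 The karma dynamic population game

An agent's state is $x=[\tau,u,k]$, consisting of its type, urgency and karma $k\in\mathbb N$. There are finitely many types, with masses $g_\tau>0$. The urgency follows an exogenous irreducible Markov chain $\phi_\tau$ on a finite set $\mathcal U$, with stationary law $\mu_\tau$.

Each urgency state has a non-negative cost, also written $u$, which is incurred on yielding. We assume that some cost is positive, and write $u_{\max}$ and $u_*$ for the largest and the smallest positive cost. Type $\tau$ has discount factor $\alpha_\tau\in[0,1)$. It is *myopic* if $\alpha_\tau=0$ and *future-aware* otherwise.

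A *social state* $(d,\pi)$ consists of a distribution $d$ of states, with type marginal $g$ and finite average karma, and a policy $\pi[b\mid x]$ on $b\in\{0,\dots,k\}$. Social states converge if $d$ converges in $\ell^1$ and $\pi$ converges pointwise.

We describe one round from the viewpoint of an ego agent drawn from $d$, with karma $X$ and bid $B$. Primes denote its independent opponent. We have $Z=X-P$ if the ego wins and $Z=X+Q$ if it yields. Its next state $x^+$ has karma

$$X^+=Z-H+R,\qquad\text{where}\qquad s=\mathbb E[P-Q;\text{win}]+\mathbb E[H].$$

By the symmetry of the match, $\mathbb E[Z-H]=\mathbb E[X]-s$. Hence $0\le s\le\mathbb E[X]$ and $\mathbb E[X^+]=\mathbb E[X]$.

An agent is affected by the population only through the *environment* $(\nu,s)$, where $\nu$ is the law of $B$. Let $\eta[b]=\sum_{b'\ge b}\nu[b']$. A bid $b$ yields with probability $\gamma[b]=\eta[b]-\nu[b]/2$, so

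$$\eta[b]/2\le\gamma[b]\le\eta[b].$$

The environment determines the transition probabilities $\rho[x^+\mid x,b]$. We put $\Gamma[x^+\mid x]=\sum_b\pi[b\mid x]\,\rho[x^+\mid x,b]$.

### 3.2 Solution concept

In a given environment, the optimal discounted cost $L$ is the unique bounded solution of

$$L[x]=\min_{b\le k}J[x,b],\qquad J[x,b]=u\,\gamma[b]+\alpha_\tau\sum_{x^+}\rho[x^+\mid x,b]\,L[x^+].$$

**Definition 2 (Stationary Nash equilibrium).** A social state is an SNE if, in the environment that it generates, $d=d\,\Gamma$ and $\pi[\cdot\mid x]$ is supported on the minimizers of $J[x,\cdot]$ for every $x$.

A policy is optimal exactly when it has no profitable one-stage deviation [13], so this is Definition 1 of [1].

### 3.3 Non-existence of stationary Nash equilibrium

If $Q=P$ and $h=0$, then karma is preserved in each match, $s=0$, and $\rho$ is linear in $\nu$ with coefficients in $[0,1]$. Every such mechanism satisfies both hypotheses of [1, Theorem 1].

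**Proposition 1.** *Let $Q=P$ and $h=0$. Suppose that $P=0$ whenever $b'=0$, and that $\Pr[P\ge1\mid b,b]>0$ for all $b\ge1$. Then every SNE has average karma zero.*

*Proof.* An agent who bids zero keeps its karma. Suppose $\nu\ne\delta_0$, and let $k_0$ be the smallest karma level at which a positive mass of agents places some bid $b\ge1$. No mass leaves the set $\{k<k_0\}$. Positive mass enters it, since those agents can meet the same bid $b$, win the toss and pay. This contradicts stationarity.

Thus $\nu=\delta_0$ and karma never changes. If the average karma were positive, irreducibility would give positive mass to a state with $u>0$ and $k\ge1$. In that state, bidding 1 has the same transitions as bidding 0 and saves $u/2$. This contradicts optimality. ∎

Proposition 1 applies to SPP. It also applies to the variant of PBP in which beating a zero bid is free. That variant violates Definition 1 only at $b'=0$.

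**Proposition 2.** *Suppose that all types are myopic and all urgency costs are positive. Let $P=b$, $P-Q\le\bar v$ and $H\le\bar h$. Then every SNE has average karma $\bar k\le2(\bar v+\bar h)$. In particular, under PBP without tax, $\bar k=0$.*

*Proof.* If a positive mass of agents with karma $k$ bids $b<k$, then $\nu[b]>0$, so $\gamma[k]<\gamma[b]$. This is not optimal, so $B=X$ almost surely.

Put $K=\bar v+\bar h$. A yielding agent has $X^+\ge X+X'-K$. For $M\in\mathbb N$, stationarity and symmetry give

$$2\,\mathbb E(X-M)_+\ \ge\ \mathbb E(X+X'-K-M)_+\ \ge\ \mathbb E(X+X'-M)_+-K\Pr[X+X'>M].$$

Let $G_M=(X+X'-M)_+-(X-M)_+-(X'-M)_+$. We have shown that $\mathbb E\,G_M\le K\Pr[X+X'>M]$. The $G_M$ are non-negative and $\sum_{M\ge0}G_M=XX'$. Summing over $M$ gives $\bar k^2\le2K\bar k$. ∎

## 4 Existence of stationary Nash equilibrium

Fix a real $\bar k>0$, and put $C_0=2\bar k^2+\frac14$ and $\bar r=\lceil\bar k\rceil$. At average karma $\bar k$ we have $R\le\bar r$.

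### 4.1 Perturbed equilibria

**Lemma 1 (Continuity).**

*(a) If $\nu_n\to\nu$ in $\ell^1$ and $s_n\to s$, then $\rho_n[\cdot\mid x,b]\to\rho[\cdot\mid x,b]$ in $\ell^1$ and $J_n[x,b]\to J[x,b]$ for all $x,b$.*

*(b) If $(d_n,\pi_n)\to(d,\pi)$, the bid distributions converge in $\ell^1$. If $X$ is also uniformly integrable under the $d_n$, then the average karma and the surplus converge.*

*Proof.* (a) The law $\rho[\cdot\mid x,b]$ is a mixture of fixed laws, with weights given by $\nu$ and by the law of $\langle s\rangle$. Hence it converges. The optimal $T$-round costs converge pointwise by induction on $T$, since they are bounded and each state has finitely many bids. They differ from $L$ by at most $u_{\max}\alpha_\tau^T/(1-\alpha_\tau)$ in every environment.

(b) By Scheffé's lemma, the joint law of the two states, bids, outcome, payment and tax converges in $\ell^1$. Both $X$ and $(P-Q)\mathbf 1_{\text{win}}+H$ are bounded by $X+X'$, which is uniformly integrable. ∎

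**Lemma 2 (Dissipation).** *If a social state has average karma $\bar k$ and $\mathbb E[X^2]<\infty$, then*

$$\mathbb E[(X^+)^2]\le\mathbb E[X^2]+C_0-\Delta,\qquad \Delta:=\mathbb E[X\min\{P,X-Q\};\text{win}]+\mathbb E[Z\,h[Z]].$$

*Proof.* By symmetry,

$$\mathbb E[Z^2]-\mathbb E[X^2]=\mathbb E[(X-P)^2+Q^2-X^2+2QX';\text{win}].$$

On a win we have $(X-P)+Q\le X$. Therefore

$$(X-P)^2+Q^2\le X\max\{X-P,Q\}=X^2-X\min\{P,X-Q\}.$$

Also $\mathbb E[2QX';\text{win}]\le\mathbb E[2XX';\text{win}]=\bar k^2$. For the tax, $(Z-H)^2\le Z^2-ZH$. Finally, adding the independent variable $R$ raises the second moment by at most $2s(\bar k-s)+s^2+\frac14\le\bar k^2+\frac14$. ∎

Let $d^0$ have type-urgency marginal $g_\tau\mu_\tau[u]$ and independent karma $\langle\bar k\rangle$. We perturb the game by redrawing a fraction $\epsilon$ of the agents from $d^0$ after each round. The agents ignore this when they optimize. To select among optimal bids, we also fix non-empty sets $A[x]\subseteq\{0,\dots,k\}$.

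**Lemma 3 (Perturbed equilibria).** *For every $\epsilon\in(0,\frac12]$ there is a social state with average karma $\bar k$, finite second moment and type-urgency marginal $g_\tau\mu_\tau[u]$, such that $\pi[\cdot\mid x]$ is supported on $\arg\min_{b\in A[x]}J[x,b]$ for every $x$, and*

$$d=(1-\epsilon)\,d\,\Gamma+\epsilon\,d^0,\tag{1}$$

$$\Delta\le2C_0.\tag{2}$$

*Proof.* Let $\mathcal K$ be the set of distributions with the stated marginal, $\mathbb E[X]=\bar k$ and $\mathbb E[X^2]\le C_0/\epsilon$. It is convex and tight, and it contains $d^0$. It is closed by uniform integrability and Fatou's lemma. Hence it is compact in $\ell^1$. The set $\Pi$ of policies is convex and compact in the product topology.

Map $(d,\pi)\in\mathcal K\times\Pi$ to the right side of (1), together with the set of policies supported on the stated minimizers. The new distribution has the same marginal and mean. By Lemma 2, its second moment is at most

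$$(1-\epsilon)(C_0/\epsilon+C_0)+\epsilon C_0=C_0/\epsilon .$$

So the correspondence maps $\mathcal K\times\Pi$ into itself. Its values are non-empty and convex, and its graph is closed by Lemma 1. By the Kakutani–Fan–Glicksberg theorem [14], every such correspondence on a non-empty compact convex subset of a locally convex Hausdorff space has a fixed point.

At a fixed point, Lemma 2 gives $\mathbb E[X^2]\le(1-\epsilon)(\mathbb E[X^2]+C_0-\Delta)+\epsilon C_0$. This implies (2). ∎

Take $\epsilon_n\to0$ and corresponding states $(d_n,\pi_n)$. The $d_n$ are tight, so we may pass to a subsequence with $(d_n,\pi_n)\to(d,\pi)$ and $s_n\to s^*$. By Lemma 1, in the *limit environment* $(\nu,s^*)$ the distribution $d$ is stationary and $\pi$ minimizes $J[x,\cdot]$ over $A[x]$. The average karma of $d$ is at most $\bar k$.

Let $\mathbb E_n$ refer to one round under $(d_n,\pi_n)$, with $x^+$ the state before any redraw. For $f\ge0$, (1) gives

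$$\mathbb E_nf(x^+)\le(1-\epsilon_n)^{-1}\,\mathbb E_nf(x)\le2\,\mathbb E_nf(x).\tag{3}$$

**Definition 3.** An event $E$ is *negligible* if

$$\lim_{M\to\infty}\limsup_{n\to\infty}\ \mathbb E_n[X;X\ge M,E]=0 .$$

Subsets and finite unions of negligible events are negligible. If the sure event is negligible, then $X$ is uniformly integrable. By Lemma 1(b), $(d,\pi)$ then has average karma $\bar k$ and surplus $s^*$. It is therefore an SNE, provided each $A[x]$ contains a minimizer of $J[x,\cdot]$.

### 4.2 Optimal bidding prevents the escape of karma

In this subsection the tax is bounded, say $H\le\bar h\in\mathbb N$.

**Lemma 4 (Rich agents have low costs).** *For each bounded $\omega:\mathbb N\to\mathbb R_+$ there is a bounded $\Lambda:\mathbb N\to\mathbb R_+$ such that $kL[x]\le\Lambda[k]$ in every environment satisfying $(b+\bar h+1)\,\eta[b]\le\omega[b]$ for all $b$. If $\omega[b]\to0$, then $\Lambda[k]\to0$.*

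*Proof.* Choose $\alpha=\max_\tau\alpha_\tau<\beta<1$. Starting with karma $k$, bid

$$b_t=\big(\lfloor(1-\beta)\beta^tk\rfloor-\bar h\big)_+$$

in round $t=0,1,\dots$. This is feasible. Indeed, if $b_t\ge1$, each earlier round $i$ has cost at most $b_i+\bar h\le(1-\beta)\beta^ik$ karma, which leaves at least $\beta^tk\geq b_t$.

Since $b_t+\bar h+1\ge(1-\beta)\beta^tk$, we get

$$kL[x]\le u_{\max}\sum_t\alpha^t\,k\,\eta[b_t]\le\frac{u_{\max}}{1-\beta}\sum_t(\alpha/\beta)^t\,\omega[b_t]=:\Lambda[k].$$

The last claim follows by dominated convergence. ∎

Taking $\omega\equiv\bar k+\bar h+1$ gives a constant $\Lambda^*$ such that

$$kL[x]\le\Lambda^*\quad\text{whenever }\nu\text{ has mean at most }\bar k.\tag{4}$$

For the rest of Section 4, $A[x]$ contains all feasible bids if the type is future-aware. For myopic types, we take $A[x]=\{k\}$ if $u>0$ and $A[x]=\{\lfloor k/2\rfloor\}$ if $u=0$. These bids are optimal for a myopic agent, so each $\pi_n$ is optimal in $(\nu_n,s_n)$.

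**Lemma 5 (Future-aware agents keep a reserve).** *If $y$ is a state of a future-aware type $\tau$, then $\{x^+=y\}$ is negligible.*

*Proof.* Let $F_n(M)=\Pr_n[X\ge M,\ x^+=y]$ be the flow of rich agents into $y$. We first show that these agents go on to compete with one another, so that the flow is small compared with $L_n[y]$.

Let $\Pr_n^y$ be the law of the process $(x_t,B_t)_{t\ge0}$ started at $y$, under $\pi_n$ in the environment $(\nu_n,s_n)$ and without redraws. Let $\Pr^y$ be its law under $\pi$ in the limit environment. By Lemma 1, the laws of any finite number of steps converge in $\ell^1$.

Let $b_*$ be the smallest bid such that $\Pr^y[u_t>0,\,B_t=b_*]>0$ for some $t$, and fix such a time $t_*$. Keeping only round $t_*$ in the discounted cost gives

$$L_n[y]\ge\tfrac12\,\alpha_\tau^{t_*}u_*\Pr\nolimits_n^y[u_{t_*}>0,\,B_{t_*}=b_*]\;\eta_n[b_*]\ge c\,\eta_n[b_*]$$

for all large $n$, with a constant $c>0$.

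Under $\Pr^y$, almost surely $u_t>0$ infinitely often, and $B_t\ge b_*$ at all these times. Given $N$, monotone convergence therefore provides $T$ and $M$ with

$$\sum_{t<T}\Pr\nolimits^y[B_t\ge b_*,\ k_0,\dots,k_t<M]>2N .$$

The same inequality holds for $\Pr_n^y$ when $n$ is large.

Let $\hat d$ and $\hat\Gamma$ be the restrictions of $d_n$ and $\Gamma_n$ to $\{k<M\}$. By (1), $\hat d\ge(1-\epsilon_n)(F_n(M)\,\delta_y+\hat d\,\hat\Gamma)$. Iterating,

$$\hat d\ge(1-\epsilon_n)^T\,F_n(M)\sum_{t<T}\delta_y\hat\Gamma^t .$$

Counting the agents who bid at least $b_*$, we obtain $\eta_n[b_*]\ge NF_n(M)$ for large $n$. Thus

$$F_n(M)\le L_n[y]/(cN).\tag{5}$$

Now fix $\theta>0$ and consider

$$\mathbb E_n[X;X\ge M,\,x^+=y]=\sum_{x:\,k\ge M}k\,d_n[x]\,\Gamma_n[y\mid x].$$

The states with $\Gamma_n[y\mid x]<\theta$ contribute at most $\theta\bar k$. For every other state, optimality gives $L_n[x]\ge\alpha_\tau\theta L_n[y]$, so $kL_n[y]\le\Lambda^*/(\alpha_\tau\theta)$ by (4). By (5), these states contribute at most $\Lambda^*/(\alpha_\tau\theta cN)$. (If $L_n[y]=0$, then $F_n(M)=0$ and they contribute nothing.) Let $N\to\infty$ and then $\theta\to0$. ∎

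**Lemma 6 (Large bids carry no escaping karma).** *Suppose that the fee escalates. Alternatively, suppose that the payment escalates and that there is a future-aware type or an urgency state of cost zero. Then*

$$\lim_{\ell\to\infty}\limsup_n\ \mathbb E_n[X;B\ge\ell]=0 .\tag{6}$$

*Proof.* For any pair $(\tau_0,u_0)$, there is a bid $b_0$ such that the event $O=\{(\tau',u',B')=(\tau_0,u_0,b_0)\}$ has positive probability in the limit. The pair will be chosen below.

Escalation of the payment gives a constant $c>0$ with the following property. For each $j\geq1$, and all large $\ell$ and $n$, an ego in any state that bids at least $\ell$ has probability at least $c$ of meeting an opponent in $O$, winning, and paying $P\ge j$.

Define the *handover* event $D_j=O\cap\{\text{win},\ X-Q<j\}$. Let $G$ be an event determined by the ego's type and urgency. By (2), $\mathbb E_n[X;\text{win},\,P\ge j,\,X-Q\ge j]\le2C_0/j$. Hence

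$$c\,\mathbb E_n[X;G,\,B\ge\ell]\le2C_0/j+\mathbb E_n[X;X\ge\ell,\,G\cap D_j].$$

Letting $n$, $\ell$ and $j$ tend to infinity in this order, we obtain:

$$G\cap D_j\text{ negligible for all }j\quad\Longrightarrow\quad\lim_{\ell}\limsup_n\,\mathbb E_n[X;G,\,B\ge\ell]=0.\tag{7}$$

*Case 1: the fee escalates.* Run the argument above with $P-Q\ge j$ in place of $P\ge j$. Since $\min\{P,X-Q\}\ge P-Q$, the handover term is absent, and (6) follows.

In the other two cases, by (7) it suffices to prove that each $D_j$ is negligible.

*Case 2: some type is future-aware.* Take $\tau_0$ to be this type. On $D_j$ we have $X^+\le X-P+R<j+\bar r$. By Lemma 5, $\{\tau=\tau_0\}\cap D_j$ is negligible, so (7) gives

$$\lim_\ell\limsup_n\ \mathbb E_n[X;\tau=\tau_0,\,B\ge\ell]=0 .\tag{8}$$

Since this type rarely makes large payments, stationarity forces it to receive few. To see this, let $f(x)=(k-M)_+\mathbf 1_{\tau=\tau_0}$. By (3), $\mathbb E_n[f(x^+)-f(x)]\le\epsilon_n\bar k$. An ego of type $\tau_0$ satisfies

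$$f(x^+)-f(x)\ge(Q-M-\bar h)_+\mathbf 1_{\text{yield}}-(B+\bar h)\mathbf 1_{X>M}.$$

Therefore, for every $\ell$,

$$\mathbb E_n[(Q-M-\bar h)_+;\text{yield},\,\tau=\tau_0]\le\epsilon_n\bar k+\mathbb E_n[X;\tau=\tau_0,\,B\ge\ell]+(\ell+\bar h)\,\bar k/M .$$

Exchanging the two agents, the left side equals $\mathbb E_n[(Q-M-\bar h)_+;\text{win},\,\tau'=\tau_0]$. This is at least $\frac12\mathbb E_n[X;X\ge2(M+\bar h+j),\,D_j]$. Let $n$, $M$ and $\ell$ tend to infinity in this order. By (8), $D_j$ is negligible.

*Case 3: all types are myopic and some state $u^\circ$ has cost zero.* Let $G=\{u=u^\circ\}$. On $G$ we have $B=\lfloor X/2\rfloor$, so $G\cap D_j\subseteq\{X<2j\}$. By (7), and again because $B=\lfloor X/2\rfloor$, the event $G$ is negligible.

Choose $(\tau_0,u_0)$ with $p=\phi_{\tau_0}[u^\circ\mid u_0]>0$, and let $M\ge j+\bar h$. On $D_j\cap\{X\ge2M\}$, the opponent's next karma is at least $X/2$. Independently, its next urgency is $u^\circ$ with probability $p$. By symmetry and (3),

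$$\tfrac p2\,\mathbb E_n[X;X\ge2M,\,D_j]\le\mathbb E_n[X^+;X^+\ge M,\,u^+=u^\circ]\le2\,\mathbb E_n[X;X\ge M,\,G].$$

So $D_j$ is negligible. ∎

### 4.3 The existence theorem

**Theorem 1 (Existence of a stationary Nash equilibrium).** *Suppose that at least one of the following holds.*

*(a) The tax $h$ is unbounded.*

*(b) The payment escalates, and some type is future-aware or some urgency state has cost zero.*

*(c) The fee escalates.*

*Then for every real $\bar k>0$ there is an SNE with average karma exactly $\bar k$.*

*Proof.* We must show that the sure event is negligible.

If $h$ is unbounded, (2) gives $\mathbb E_n[Z;Z\ge M]\le2C_0/h[M]\to0$. So $Z$ is uniformly integrable. The same then holds for $X^+\le Z+\bar r$, and by (1) for $X$.

Now let $h$ be bounded, so that (6) holds. Since $X$ is integrable for each fixed $n$, we may replace $\limsup_n$ by $\sup_n$ in (6). As $B\le X$, it follows that

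$$\omega[b]:=\sup_n\,(b+\bar h+1)\,\eta_n[b]\to0 .$$

Lemma 4 then gives $kL_n[x]\le\Lambda[k]$ for all $n$, with $\Lambda[k]\to0$.

We first show that rich urgent agents do not hoard. Fix a bid $b$. If a state $x$ with $u>0$ uses this bid under $\pi_n$, then

$$u_*\,\nu_n[b]/2\le u\,\gamma_n[b]\le L_n[x]\le\Lambda[k]/k .$$

The agents who bid $b$ have total mass $\nu_n[b]$. Hence

$$\mathbb E_n[X;X\ge M,\,u>0,\,B=b]\le\frac2{u_*}\sup_{k\ge M}\Lambda[k].$$

So $\{u>0,\ B<\ell\}$ is negligible for each $\ell$. By (6), $\{u>0\}$ is negligible.

It remains to treat the states of cost zero. Suppose that the type-urgency pair $(\tau,u_2)$ is negligible and that $p=\phi_\tau[u_2\mid u_1]>0$. If $M\ge\ell+\bar h$, $X\ge2M$ and $B<\ell$, then $X^+\ge X/2$. By (3),

$$\tfrac p2\,\mathbb E_n[X;X\ge2M,\,(\tau,u_1),\,B<\ell]\le2\,\mathbb E_n[X;X\ge M,\,(\tau,u_2)].$$

Together with (6), this shows that $(\tau,u_1)$ is negligible. By irreducibility, every pair is negligible. ∎

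Theorem 1 gives the designer two remedies for non-existence. An unbounded tax works for every payment rule, however slowly it grows. If any positive fraction of the agents is future-aware, it also suffices to charge winners their own bid with an arbitrarily small fixed probability.

## 5 First-price and second-price payment rules

### 5.1 Second price paid to society

The payment under SPS does not escalate, so we need a different argument. We again use the sequence of Section 4.1, now with other sets $A[x]$.

**Lemma 7 (Downward drift).** *Fix a type $\tau$. Suppose there are constants $K,\theta>0$ and numbers $\sigma_n>0$ such that, for large $n$, the agents of this type satisfy the following.*

*(i) $X^+\le X+K$ and $\mathbb E_n[\,|X^+-X|\mid x]\le K$.*

*(ii) On $\{X\ge K\}$ we have $X^+\le X+\xi$, where $\xi$ is an integer random variable whose law given $x$ depends only on $u$, and*

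$$\mathbb E_n[\xi^2\mid u]\le K\sigma_n,\qquad\sum_u\mu_\tau[u]\,\mathbb E_n[\xi\mid u]\le-\theta\sigma_n .$$

*Then the event that the ego has type $\tau$ is negligible.*

*Proof.* Let $M\ge2K+\bar r$, $W=(X-M)_+$ and $W^+=(X^+-M)_+$. Put $w[u]=\mathbb E_n[W;\tau,u]$ and $|w|=\sum_uw[u]$. Both $W$ and $W^+$ vanish unless $X>M-K$, which has probability at most $p=\bar k/(M-K)$. So $\mathbb E_n[\,|W^+-W|;\tau]\le Kp$.

Since $d^0$ has no mass above $M$, (1) gives $w[u]=(1-\epsilon_n)\,\mathbb E_n[W^+;\tau,\,u^+=u]$. Hence $\|w-w\phi_\tau\|_1\le Kp+\epsilon_n\bar k$. By irreducibility, $I-\phi_\tau$ is injective on vectors with zero sum. Thus, for a constant $C$,

$$\big\|w-|w|\,\mu_\tau\big\|_1\le C(p+\epsilon_n).$$

Equation (1) also gives $\mathbb E_n[W^2;\tau]\le\mathbb E_n[(W^+)^2;\tau]<\infty$. Moreover,

$$(W^+)^2\le W^2+2W\xi+\xi^2\mathbf 1_{X>M-K},$$

and $|\xi|\le\xi^2$ because $\xi$ is an integer. Therefore

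$$0\le2\sum_uw[u]\,\mathbb E_n[\xi\mid u]+K\sigma_np\le\sigma_n\big(-2\theta|w|+2KC(p+\epsilon_n)+Kp\big).$$

So $|w|=O(p+\epsilon_n)$. The claim follows because $X\le2W$ on $\{X\ge2M\}$. ∎

**Proposition 3.** *Under SPS without tax, an SNE with average karma $\bar k$ exists for every $\bar k>0$.*

*Proof.* Take an integer $m\ge\Lambda^*/u_*$. Let $A[x]=\{0\}$ if $u=0$, and $A[x]=\{(k-m)_+,\dots,k\}$ if $u>0$. We check that these sets contain optimal bids.

By value iteration, $L$ is non-increasing in $k$, so bidding zero is optimal when $u=0$. If $u>0$, raising the bid from $b$ to $b+1\le k-m$ only turns some losses into wins that leave at least $m$ karma. Each such win saves at least $u_*$. By (4), it raises the continuation cost by at most $\Lambda^*/m\le u_*$.

Fix a type $\tau$ and let $f_\tau=\mu_\tau(u>0)$. For $\ell\ge1$, put $\sigma_n=\sum_{b\le\ell}b\,\nu_n[b]$. We claim that, for some $\ell$ and $\theta>0$ and all large $n$,

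$$\sigma_n>0,\qquad s_n\le(f_\tau-\theta)\,\sigma_n.\tag{9}$$

Given (9), an agent with $u>0$ and $X>\ell+m$ beats every bid $B'\le\ell$. So we may take $\xi=R-B'\mathbf 1_{u>0,\,B'\le\ell}$. Its mean under $\mu_\tau$ is $s_n-f_\tau\sigma_n$, and $\mathbb E_n[\xi^2\mid u]\le\bar rs_n+\ell\sigma_n$. Condition (i) holds because $R\le\bar r$ and the ego pays at most $B'$. Lemma 7 then applies to every type and completes the proof.

*Proof of (9) when $\nu\ne\delta_0$.* Let $\bar b=\sum_bb\,\nu[b]>0$. In the limit, every bid $b$ in the support of $\nu$ has expected payment strictly below $\bar b$. Indeed, it pays nothing if $b=0$, and otherwise it loses half of its ties. Agents with $u=0$ pay nothing.

Since $d$ is stationary with finite mean, $s^*$ equals the mean payment of type $\tau$. Hence $s^*<f_\tau\bar b$, and (9) holds for large $\ell$.

*Proof of (9) when $\nu=\delta_0$.* Against the bid distribution $\delta_0$, winning is free. Therefore:

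$$\text{against }\delta_0\text{, no agent with }u=u_{\max}\text{ and }k\ge1\text{ bids zero.}\tag{10}$$

Nobody pays in the limit, so stationarity gives $s^*=0$. By (10) and irreducibility, $d$ is concentrated on $k=0$. Also $s_n>0$ for every $n$. Otherwise $\nu_n=\delta_0$, which contradicts (10) because $d_n\ge\epsilon_nd^0$.

Let $z_n=d_n(k=1)$. For large $n$, an agent moves from $k=0$ to $k=1$ with probability $s_n$. It leaves $k=1$ with probability at most $\eta_n[1]+s_n$. By (1),

$$(1-\epsilon_n)\,s_n\,d_n(k=0)\le(\epsilon_n+\eta_n[1]+s_n)\,z_n .$$

So $z_n>0$ and $s_n=o(z_n)$.

For large $n$, (1) also gives $d_n[\tau',u_2,1]\ge\frac12\phi_{\tau'}[u_2\mid u_1]\,d_n[\tau',u_1,1]$ for every type $\tau'$. By irreducibility, at least a fixed fraction of the mass $z_n$ has $u=u_{\max}$. By (10), these agents bid 1 with probability tending to one. Hence $\nu_n[1]>0$ and $s_n=o(\nu_n[1])$, which gives (9) with $\ell=1$. ∎

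### 5.2 Classification

**Theorem 2.**

*(a) Let $P=b$ and $Q=b-v[b]$, where the integer fee $0\le v[b]\le b$ is non-decreasing, and let $h$ be any tax. An SNE exists at every average karma $\bar k>0$ if and only if at least one of the following holds: some type is future-aware, some urgency state has cost zero, $v$ is unbounded, or $h$ is unbounded.*

*(b) Without tax, Table 1 holds for every $\bar k>0$ and all discount factors $\alpha_\tau\in[0,1]$. In the exceptional case for PBP there is no SNE with average karma $\bar k$.*

*Proof.* In (a), sufficiency is Theorem 1 and necessity is Proposition 2. If all $\alpha_\tau<1$, part (b) follows from Theorem 1 and Propositions 1–3. The remaining case is Proposition 4 below. ∎

The exception for PBP also affects small positive discount factors. Let all costs be positive and let $\max_\tau\alpha_\tau\to0$. Equilibria with average karma $\bar k$ are tight, and by Lemma 1 each limit point is an SNE of the myopic game. By Proposition 2, their karma distributions converge to $\delta_0$. This is consistent with the numerical difficulties reported in [1] for PBP at low discount factors.

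## 6 Conclusion

Continuity and preservation of karma do not guarantee a stationary equilibrium with a prescribed supply of karma. Existence depends on the payment rule and on the agents' incentives. It holds for every escalating payment rule once one type is future-aware, and for every rule under an unbounded tax. In particular, the two payment rules of [1] have an equilibrium at every supply and all positive discount factors.

We have not classified all non-escalating rules, and SPP and SPS show that both outcomes occur among them. Non-uniform redistribution is outside our model. Uniqueness in the discounted game remains open.

## Appendix A. Agents who do not discount

Let $h=0$. Following [1, Appendix B], a type with $\alpha_\tau=1$ plays optimally if there are a constant $\bar c$ and a function $Y$ with

$$\bar c+Y[x]=\min_{b\le k}\Big\{u\,\gamma[b]+\sum_{x^+}\rho[x^+\mid x,b]\,Y[x^+]\Big\},$$

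and its policy is supported on the minimizers. Let $\chi[b]$ be the expected net loss of karma from bidding $b$. We use the following criterion.

> **(C)** A policy is optimal if there is $\lambda\ge0$ such that, for each $u$, the minimum of $u\gamma[b]+\lambda\chi[b]$ over $b\in\mathbb N$ is attained at $b=0$ and at every bid that the policy uses at urgency $u$.

To verify (C), take $Y[x]=y[u]-\lambda k$, where $(\bar c,y)$ solves the Poisson equation $\bar c+y[u]=u\gamma[0]+\lambda\chi[0]+(\phi_\tau y)[u]$ of the finite irreducible chain $\phi_\tau$.

The *threshold policy* bids 1 if $u=u_{\max}$ and $k\ge1$, and bids 0 otherwise. It was found numerically in [1] for PBS.

**Proposition 4.** *Let $\bar k>0$, and suppose that some type has $\alpha_\tau=1$. The following hold for equilibria with average karma $\bar k$.*

*(a) Under SPP there is none.*

*(b) Under PBP and PBS there is one with $\nu=\delta_0$.*

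*(c) Under SPS there is one in which the undiscounted types use the threshold policy and $\nu[1]>0$. The same holds under PBP and PBS if all types are undiscounted.*

*Proof.* (a) The proof of Proposition 1 applies unchanged, because it compares two bids with identical transitions.

(b) Give one undiscounted type karma $\langle\bar k/g_\tau\rangle$, and give all other types none. Let urgencies be stationary and independent of karma. The undiscounted types always bid zero, and the others use any optimal policy. This state is stationary with $\nu=\delta_0$ and $\chi[b]=b$. Criterion (C) holds with $\lambda=u_{\max}/2$.

(c) Apply Section 4.1, letting $A[x]$ be the threshold bid for undiscounted types. Their function $J$ plays no role. For discounted types, use the sets from Proposition 3. Property (10) still holds, so that proof shows that the discounted types are negligible.

Fix an undiscounted type $\tau$, and let $f=\mu_\tau(u=u_{\max})$. We apply Lemma 7 with $\xi=X^+-X$. This increment is bounded, and on $\{X\ge1\}$ its law depends only on $u$.

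*Suppose $\nu\ne\delta_0$.* In the limit environment $\chi[0]<0$. Let $q$ be the limiting fraction of type $\tau$ that bids 1. Stationarity gives

$$q\,\chi[1]+(1-q)\,\chi[0]=0 .$$

Hence $q>0$, $\nu[1]>0$ and $\chi[1]\ge0$. The last inequality forces $s^*\le1-\nu[1]/2<1$, so $R=0$ has positive probability.

Thus, with positive probability, an agent loses one unit when it bids 1, and keeps its karma when $u<u_{\max}$. It can therefore reach $u=u_{\max}$, $k=0$ from any state. Such states have positive mass, so $q<f$. The mean of $\xi$ under $\mu_\tau$ converges to $-(f-q)(\chi[1]-\chi[0])<0$. Lemma 7 applies with $\sigma_n=1$.

*Suppose $\nu=\delta_0$.* Under PBP and PBS, the mean of $\xi$ converges to $-f$, and we again take $\sigma_n=1$. Under SPS, the mean is $s_n-f\nu_n[1]/2$ and $\mathbb E_n[\xi^2\mid u]\le\bar rs_n+\nu_n[1]$. The proof of Proposition 3 gives $s_n=o(\nu_n[1])$, so we take $\sigma_n=\nu_n[1]$.

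In both cases Lemma 7 applies, so the limit is stationary with average karma $\bar k$ and surplus $s^*$. We must then have $\nu\ne\delta_0$, since otherwise (10) and irreducibility would concentrate $d$ on $k=0$. Hence $\nu[1]>0$.

It remains to verify (C). Put

$$\lambda=u_{\max}\,\frac{\gamma[0]-\gamma[1]}{\chi[1]-\chi[0]} .$$

Bids 0 and 1 then tie at $u_{\max}$, and bid 0 is at least as good as bid 1 at every other urgency. No bid $b\ge2$ is better than bid 1, for the following reasons.

- Under SPS, $\lambda=u_{\max}(\nu[0]+\nu[1])/\nu[1]\ge u_{\max}$, and each additional win costs at least one unit of karma.
- Under PBP and PBS, $\nu$ is supported on $\{0,1\}$. This gives $\lambda\ge u_{\max}/2$, $\gamma[1]-\gamma[b]\le\frac12$ and $\chi[b]-\chi[1]\ge1$. ∎

The equilibrium in (b) is degenerate, since nobody bids. For first-price rules in a population that mixes discounted and undiscounted types, it is the only one we construct. When no type discounts, (b) and (c) give two different equilibria with the same average karma. Uniqueness therefore fails in the undiscounted game.
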